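\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{{\sc The sharp dual Nash inequality by a Schur test}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carlen and Lieb found the best constant and the optimizers in a dual form of the Nash inequality. We give a short proof of their theorem that is the same in every dimension. When the $L^1$ and $L^2$ terms of the Nash inequality are written in terms of level sets, they combine into one quadratic form with an explicit kernel. The isoperimetric inequality and a Schur test bound this form sharply, and the same computation identifies the optimizers. We need neither the P\'olya--Szeg\H{o} inequality nor its cases of equality, and we use no Poincar\'e inequality, no compactness argument and no obstacle problem.
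\end{abstract}

\medskip
\centerline{Key Words: Nash inequality, duality, level sets, Schur test.}

\section{Introduction}

This paper concerns the inequality
\begin{equation}\label{dual}
L_n\|g\|_2^{\frac{2n+4}{n+4}}\ \geq\ \G(g):=\inf_{h\in L^2(\R^n)}
\left\{\frac12\|(-\Delta)^{-1/2}(g-h)\|_2^2+\|h\|_\infty\right\}
\end{equation}
for real $g\in L^2(\R^n)$, $n\geq1$. Its sharp constant and its optimizers were determined by Carlen and Lieb \cite{CLi}, and are given in Theorem~\ref{main} below.

Inequality \eqref{dual} is dual to the inequality of Nash \cite{Na}, whose sharp form is due to Carlen and Loss \cite{CL}. Up to an optimization over dilations, their result is
\begin{equation}\label{nash}
\|f\|_2^2-\frac1{|B|}\|f\|_1^2\ \leq\ \frac1{\mu_1}\|\nabla f\|_2^2\ ,
\end{equation}
where $B$ is the unit ball and $\mu_1$ is the least positive Neumann eigenvalue of $-\Delta$ on $B$ that has a radial eigenfunction.

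The proof of \eqref{dual} in \cite{CLi} first analyzes the minimizing $h$, which solves an obstacle problem. It then obtains an optimal $g$ by compactness, makes it radial by rearrangement, and solves its Euler--Lagrange equation. The shortest earlier route that we know is to dualize the theorem of Carlen and Loss. They prove \eqref{nash} by symmetrizing $f$ with the P\'olya--Szeg\H{o} inequality, cutting it at $\partial B$, and applying the sharp radial Poincar\'e inequality to the inner piece. To find all optimizers along either route, one also needs the cases of equality in the P\'olya--Szeg\H{o} inequality, a much deeper result due to Brothers and Ziemer \cite{BZ}. A later proof of \eqref{nash}, by Bouin, Dolbeault and Schmeiser \cite{BDS}, uses moving planes and uniqueness theorems for a family of semilinear equations.

Our starting point is that the left side of \eqref{nash} is a double integral, over pairs of level sets of $f$, of the kernel
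\begin{equation}\label{kdef}
k(a,b)=|B_a\cap B_b|-\frac{|B_a|\,|B_b|}{|B|}
=|B|\min\{a,b\}^n\left(1-\max\{a,b\}^n\right).
\end{equation}
Here $B_a$ and $B_b$ are the centered balls, of radii $a$ and $b$, with the same volumes as the two level sets. The kernel is positive exactly on $(0,1)^2$, and there the slope of the expected optimizer is an exact weight for the Schur test. This gives \eqref{nash} in the single chain of inequalities \eqref{chain}. If equality holds in the chain, then the radius attached to the level set through $x$ is a $1$-Lipschitz function of $x$, and this forces radial symmetry.

Apart from textbook facts (Hahn--Banach, Riesz representation, the chain rule in $H^1$), we use one theorem. It is the isoperimetric inequality in the form given by Federer and Fleming \cite{FF} and Maz'ya \cite{Ma}:
\begin{equation}\label{iso}
n|B|^{1/n}\,\|v\|_{n/(n-1)}\leq\|\nabla v\|_1\qquad\text{for all } v\in W^{1,1}(\R^n)\ .
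\end{equation}
For $n=1$ this reads $2\|v\|_\infty\leq\|v'\|_1$. We do not need to know which sets are extremal for the isoperimetric problem.

The individual devices have a history. On $(0,1)^2$, the kernel $k$ is a multiple of Hoeffding's covariance kernel; see \cite{SW}. The Schur test for such kernels is a version of the Chen--Wang formula for one-dimensional spectral gaps \cite{CW}; see also \cite{GS,Sa}. Lemma~\ref{levels} is a form of the usual first step in symmetrization arguments, as in \cite{Ta}. The idea of getting symmetry from the fact that $|\nabla f|$ is a function of $f$ is also behind Ferone and Volpicelli's proof \cite{FV} of the Brothers--Ziemer theorem. Lemma~\ref{duality} is a case of Fenchel--Rockafellar duality \cite{R}, with the standard proof. What is contributed here is the way these devices are combined in Section~\ref{sec4}. Everything we need from them is proved below.

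\section{The dual Nash inequality and its optimizers}\label{sec2}

All functions are real valued. As in \cite{CLi}, the norm $\|(-\Delta)^{-1/2}v\|_2$ is understood in every dimension to be
$$
\|v\|_{H^{-1}}=\sup\left\{\int_{\R^n} v\varphi\dd x\ :\ \varphi\in C_c^\infty(\R^n),\ \|\nabla\varphi\|_2\leq1\right\}.
$$
It is finite if and only if $v=-\dv V$ for a vector field $V\in L^2$, and then it is at most $\|V\|_2$. We write $H^1$ for the space of $f\in L^2(\R^n)$ with $\nabla f\in L^2$, and $\sigma(a)=n|B|a^{n-1}$ for the area of $\partial B_a$.

The regular radial solutions of $-\Delta v=z^2v$, $z>0$, are the multiples of $\psi(z|x|)$, where, in terms of Bessel functions,
$$
\psi(s)=s^{1-n/2}J_{n/2-1}(s)\ ,\qquad \psi'(s)=-s^{1-n/2}J_{n/2}(s)\ .
$$
Hence $\mu_1=z^2$ with $z$ the first positive zero of $J_{n/2}$. For this $z$, put $u(a)=C(\psi(za)-\psi(z))$ for $0\leq a\leq1$ and $u(a)=0$ for $a>1$. Define
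$$
U(x)=u(|x|)\ ,\qquad w=-u'\ ,
$$
and choose $C>0$ so that $\int U\dd x=1$. Then $U\in C^1(\R^n)$, and $w>0$ on $(0,1)$. The Neumann eigenfunction $C\psi(z|x|)$ has mean zero on $B$, so it equals $U-1/|B|$ there. Therefore
\begin{equation}\label{Ueq}
-\Delta U=\mu_1\left(U-\frac{\one_B}{|B|}\right)\qquad\text{on }\R^n\ .
\end{equation}

\begin{thm}[\bf Carlen and Lieb]\label{main}
Let $\widehat g=\mu_1U$, and let $\langle\widehat g\rangle=\mu_1/|B|$ be its mean over $B$. Then \eqref{dual} holds for all $g\in L^2(\R^n)$ with
\begin{equation}\label{Ln}
L_n=\frac12\left(\frac1{\mu_1}\|\widehat g\|_2^2+\langle\widehat g\rangle\right)\|\widehat g\|_2^{-2(n+2)/(n+4)}\ .
\end{equation}
A non-zero $g$ gives equality exactly when
\begin{equation}\label{opt}
g(x)=\pm\lambda^{n+2}\,\widehat g(\lambda(x-x_0))
\end{equation}
for some $\lambda>0$ and $x_0\in\R^n$.
\end{thm}

The proof is completed in Section~\ref{sec5}.

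\begin{remark}[\bf Comparison with the original statement]
By \eqref{Ueq}, the potential of $\widehat g-\langle\widehat g\rangle\one_B$ is $U$, which has integral $1$. So $\widehat g$ and $L_n$ are those of \cite[Theorem 2.1]{CLi}. There the cases of equality are stated for $g\geq0$; here $g$ may change sign. Besides $L^2$, smaller classes of functions $h$ appear in \cite{CLi}. Remark~\ref{class} shows that they give the same infimum whenever they give a finite one.
\end{remark}

\begin{remark}[\bf Scaling]\label{scale}
Let $v_\lambda(x)=\lambda^{n+2}v(\lambda x)$. Passing from $v$ to $v_\lambda$ multiplies $\|v\|_{H^{-1}}^2$ and $\|v\|_\infty$ by $\lambda^{n+2}$, and $\|v\|_2^2$ by $\lambda^{n+4}$. Thus passing from $g$ to $g_\lambda$ multiplies both sides of \eqref{dual} by $\lambda^{n+2}$.
\end{remark}

\section{The infimal convolution as a maximum}\label{sec3}

The following lemma is all we need to know about $\G$. In particular, we never look for a minimizing $h$.

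\begin{lm}[\bf Duality]\label{duality}
For every $g\in L^2(\R^n)$,
\begin{equation}\label{max}
\G(g)=\max\left\{\int fg\dd x-\frac12\|\nabla f\|_2^2\ :\ f\in H^1,\ \|f\|_1\leq1\right\}.
\end{equation}
\end{lm}

\begin{proof}
For $f$ as in \eqref{max} and $h\in L^2$,
$$
\int fg\dd x=\int f(g-h)\dd x+\int fh\dd x\leq\frac12\|\nabla f\|_2^2+\frac12\|g-h\|_{H^{-1}}^2+\|h\|_\infty\ .
$$
So no $f$ gives more than $\G(g)$, and it remains to find one that gives at least $\G(g)$.

Let $C_0$ be the space of continuous functions vanishing at infinity. Fix a decomposition $g=h_0-\dv V_0$ with $h_0\in L^2\cap C_0$ and $V_0\in L^2$. One may take $h_0=\eta*g$ with $\eta=\one_B/|B|$, because the bound $\|\varphi-\eta*\varphi\|_2\leq\|\nabla\varphi\|_2$ gives
\begin{equation}\label{moll}
\|v-\eta*v\|_{H^{-1}}\leq\|v\|_2\qquad\text{for } v\in L^2\ .
\end{equation}
In $L^2(\R^n;\R^n)\times C_0$, consider the continuous convex function $\E(V,h)=\frac12\|V\|_2^2+\|h\|_\infty$ and the affine subspace
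$$
\A=\left\{(V_0+W,\ h_0+\dv W)\ :\ W\in C_c^\infty(\R^n;\R^n)\right\}.
$$
On $\A$ we have $g-h=-\dv V$, and so $\gamma:=\inf_\A\E\geq\G(g)$.

By the Hahn--Banach theorem, some closed hyperplane contains $\A\times\{\gamma\}$ and misses the open convex set lying strictly above the graph of $\E$. Since $\E$ is finite everywhere, this hyperplane is the graph of a continuous affine function $\ell\leq\E$, with $\ell=\gamma$ on $\A$. Write
$$
\ell(V,h)=\int F\cdot V\dd x+\int h\dd f-\beta\ ,
$$
with $F\in L^2$, $\beta\in\R$, and $f$ a finite signed measure.

Testing $\ell\leq\E$ at $(F,0)$ gives $\beta\geq\frac12\|F\|_2^2$. Testing it at large multiples of $(0,h)$ shows that $f$ has total variation at most $1$. Since $\ell$ is constant on $\A$, we have $\nabla f=F$ as distributions. Thus the Fourier transform of $f$ is bounded, and is square integrable after multiplication by $|\xi|$. Hence $f$ is a function in $H^1$, with $\|f\|_1\leq1$. Finally,
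$$
\G(g)\leq\gamma=\ell(V_0,h_0)=\int fg\dd x-\beta\leq\int fg\dd x-\frac12\|\nabla f\|_2^2\ ,
$$
as required.
\end{proof}

\section{Level sets and the Nash inequality}\label{sec4}

We first record the identity that drives the Schur test. Since $U=\int_0^1\one_{B_b}\,w(b)\dd b$ and $\int U\dd x=1$, equation \eqref{Ueq} and the divergence theorem give, for $0<a<1$,
\begin{equation}\label{schur}
\int_0^1k(a,b)\,w(b)\dd b=\int_{B_a}\left(U-\frac1{|B|}\right){\rm d}x=\frac1{\mu_1}\,\sigma(a)\,w(a)\ .
\end{equation}

Now let $f\in H^1\cap L^1$ be non-negative and not zero, and let $M=\|f\|_\infty\leq\infty$. For $0<t<M$, define the non-increasing function $r(t)\in(0,\infty)$ by
$$
|B_{r(t)}|=|\{f>t\}|\ .
$$
On the set $D=\{x: 0<f(x)<M,\ \nabla f(x)\neq0\}$, put
$$
\rho(x)=r(f(x))\ ,\qquad {\rm d}\omega(x)=\frac{{\rm d}x}{\sigma(\rho(x))}\ .
$$
Recall that $\nabla f=0$ almost everywhere on each set $\{f=t\}$ \cite[Theorem 6.19]{LL}.

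\begin{lm}[\bf Two changes of variable]\label{levels}
For every Borel function $\phi\geq0$ on $(0,\infty)$,
\begin{align}
\int_0^M\phi(r(t))\dd t&\leq\int_D\phi(\rho)\,|\nabla f|\dd\omega\ ,\label{A}\\
\int_D\phi(\rho)\dd\omega&\leq\int_0^\infty\phi(a)\dd a\ .\label{B}
\end{align}
\end{lm}

\begin{proof}
For $0<s<t<M$, apply \eqref{iso} to $v=\min\{(f-s)_+,\,t-s\}$, which equals $t-s$ on $\{f>t\}$. The result is
$$
(t-s)\,\sigma(r(t))\leq\int_{\{s<f<t\}}|\nabla f|\dd x\ .
$$
By summing over finer and finer partitions of $(s,t)$, we may replace the left side by $\int_s^t\sigma(r(\tau))\dd\tau$. So on $(0,M)$ the measure $\sigma(r(t))\dd t$ is at most the image of $|\nabla f|\dd x$ under $f$. Integrating $\phi(r(t))/\sigma(r(t))$ gives \eqref{A}.

For $0<a<b$, let $I$ be the interval of those $t$ for which $a<r(t)<b$. If $s<t$ lie in $I$, then
$$
|\{s<f\leq t\}|=|B_{r(s)}|-|B_{r(t)}|\leq|B_b|-|B_a|\ .
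$$
Such intervals $(s,t]$ exhaust the interior of $I$, and the endpoints of $I$ have null preimages in $D$. Hence $|\{x\in D:a<\rho(x)<b\}|\leq|B_b|-|B_a|$. So the image under $\rho$ of Lebesgue measure on $D$ is at most $\sigma(a)\dd a$. Integrating $\phi/\sigma$ gives \eqref{B}.
\end{proof}

\begin{thm}[\bf The sharp Nash inequality of Carlen and Loss]\label{nashthm}
Inequality \eqref{nash} holds for all $f\in H^1\cap L^1$. Equality holds exactly when $f=c\,U(\cdot-x_0)$ for some $c\in\R$ and $x_0\in\R^n$.
\end{thm}

\begin{proof}[Proof of the inequality]
Since $|\nabla|f||=|\nabla f|$ almost everywhere, we may assume that $f\geq0$ and $f\neq0$. Let $\Omega=\{x\in D:\rho(x)<1\}$. Then
\begin{equation}\label{chain}
\begin{aligned}
\|f\|_2^2-\frac{\|f\|_1^2}{|B|}
&=\int_0^M\!\!\int_0^M k(r(s),r(t))\dd s\dd t\\
&\leq\int_\Omega\int_\Omega k(\rho(x),\rho(y))\,|\nabla f(x)|\,|\nabla f(y)|\dd\omega(y)\dd\omega(x)\\
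&\leq\int_\Omega\int_\Omega k(\rho(x),\rho(y))\,\frac{w(\rho(y))}{w(\rho(x))}\,|\nabla f(x)|^2\dd\omega(y)\dd\omega(x)\\
&\leq\frac1{\mu_1}\int_\Omega|\nabla f|^2\dd x\ .
\end{aligned}
\end{equation}
The first line follows from $f=\int_0^M\one_{\{f>t\}}\dd t$, because the sets $\{f>t\}$ are nested. For the second, replace $k$ by its positive part, which vanishes outside $(0,1)^2$, and use \eqref{A} in each variable. The third follows from the symmetry of $k$ and $2pq\leq\theta p^2+\theta^{-1}q^2$, with $\theta=w(\rho(y))/w(\rho(x))$. For the fourth, use \eqref{B} in the variable $y$, and then \eqref{schur}.
\end{proof}

\begin{proof}[Proof of the cases of equality]
Multiplying \eqref{Ueq} by $U$ and integrating shows that $U$ gives equality, and so do its multiples and translates. Conversely, suppose that $f\neq0$ gives equality, and assume first that $f\geq0$.

\smallskip\noindent
{\it (1) The gradient.} All lines of \eqref{chain} equal $\|\nabla f\|_2^2/\mu_1$. Hence $\nabla f=0$ almost everywhere outside $\Omega$, so that $D\setminus\Omega$ is a null set. Since $k>0$ on $(0,1)^2$, equality in the third line gives a constant $c>0$ such that
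\begin{equation}\label{eik}
|\nabla f|=c\,w(\rho)\qquad\text{almost everywhere in }\Omega\ .
\end{equation}

\smallskip\noindent
{\it (2) The volumes of the level sets.} Let $\nu_1$ be the image of ${\rm d}t$ under $r$, let $\nu_2$ be the image of $|\nabla f|\dd\omega$ under $\rho$, and let $\nu_3$ be the measure $c\,w(a)\dd a$ on $(0,1)$. Lemma~\ref{levels} and \eqref{eik} say that $\nu_1\leq\nu_2\leq\nu_3$. The first line of \eqref{chain} is $\iint k\dd\nu_1\dd\nu_1$. By \eqref{schur} and \eqref{eik}, the last line is $\iint k\dd\nu_2\dd\nu_3$. Their difference is zero, and it is at least $\iint k\dd\nu_1\dd(\nu_3-\nu_1)$. Since $k>0$ on $(0,1)^2$ and $\nu_1\neq0$, we get $\nu_1=\nu_3$. That is,
$$
|\{t\in(0,M):r(t)>a\}|=c\,u(a)\qquad\text{for }0\leq a\leq1\ .
$$
As $r$ is monotone, it follows that $M=c\,u(0)$ and that $r$ is the inverse of the decreasing bijection $cu:(0,1)\to(0,M)$. In particular, $f$ and $cU$ have the same distribution function, and hence the same integral.

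\smallskip\noindent
{\it (3) Symmetry.} Set $r(0)=1$ and $r(M)=0$, so that $\rho=r(f)$ is defined almost everywhere in $\R^n$ and $f=c\,u(\rho)$. On $(0,M)$ we have $r'=-1/(c\,w(r))$. By step {\it (1)} and the chain rule, the functions
$$
r\bigl(\min\{\max\{f,\varepsilon\},M-\varepsilon\}\bigr)\ ,\qquad 0<\varepsilon<M/2\ ,
$$
have gradients of length at most $1$. They converge to $\rho$ in $L^\infty$ as $\varepsilon\to0$. So, after a change on a null set, $\rho:\R^n\to[0,1]$ is $1$-Lipschitz. Then $f=c\,u(\rho)$ is Lipschitz and integrable. It therefore tends to zero at infinity and takes the value $M$ at some point $x_0$. There $\rho(x_0)=0$, so $\rho(x)\leq|x-x_0|$, and
$$
f(x)=c\,u(\rho(x))\geq c\,U(x-x_0)\qquad\text{for all }x\ .
$$
The two sides have the same integral, and hence they are equal.

\smallskip
For $f$ of arbitrary sign we obtain $|f|=c\,U(\cdot-x_0)$. Then $\nabla f$ is bounded, so $f$ is continuous. It has no zero in the open ball $x_0+B$, and so has one sign there.
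\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

\begin{proof}[Proof of Theorem \ref{main}]
The case $g=0$ is trivial. Otherwise, Remark~\ref{scale} allows us to assume that $\|g\|_2=\|\widehat g\|_2$. By \eqref{Ln}, the left side of \eqref{dual} is then $\frac1{2\mu_1}\|g\|_2^2+\frac{\mu_1}{2|B|}$. Subtracting \eqref{max} and completing the square, we find that $L_n\|g\|_2^{\frac{2n+4}{n+4}}-\G(g)$ equals
$$
\min_{f\in H^1,\ \|f\|_1\leq1}\left\{\frac1{2\mu_1}\|g-\mu_1f\|_2^2
+\frac{\mu_1}2\left(\frac1{\mu_1}\|\nabla f\|_2^2+\frac1{|B|}-\|f\|_2^2\right)\right\}.
$$
By Theorem~\ref{nashthm}, the second term is non-negative, and it vanishes exactly when $f=\pm U(\cdot-x_0)$ for some $x_0$. This proves \eqref{dual}. Since the minimum is attained, it is zero exactly when $g=\pm\mu_1U(\cdot-x_0)=\pm\widehat g(\cdot-x_0)$. Undoing the scaling gives \eqref{opt}.
\end{proof}

The last remark is not part of the proof. It reconciles the different classes of $h$ that are used in \cite{CLi}.

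\begin{remark}[\bf Smaller classes of $h$]\label{class}
In \cite{CLi}, $h$ ranges in different places over $L^2$, over $L^{2n/(n+2)}$, or over a space $Y$. The space $Y$ is $L^{2n/(n+2)}$ for $n\geq3$, is $L\log L$ with weight $\log(e+|x|^2)$ for $n=2$, and is $L^1$ with weight $1+|x|$ for $n=1$. Let $Z$ be $Y$ or $L^{2n/(n+2)}$, and let $g\in L^2$. We claim that {\em if the infimum over $h\in Z$ is finite, then it equals $\G(g)$}.

Bounded elements of $Z$ lie in $L^2$, so this infimum is at least $\G(g)$. The proof of Lemma~\ref{duality} shows that functions $h\in h_0+C_c^\infty$ suffice to approach $\G(g)$. It is therefore enough to choose $h_0$ in $Z$. Suppose that $h_1\in Z$ gives a finite value. If $Z$ is preserved by convolution with $\eta$, then $h_0=\eta*h_1$ will do, by \eqref{moll}.

This leaves only $n=1$ and $Z=L^{2/3}$. There $h_1\in L^1$, so the numbers $m_j=\int_j^{j+1}h_1\dd x$ are absolutely summable. Choose $\varepsilon_j>2|m_j|$ tending to zero as $|j|\to\infty$, so slowly that $\sum|m_j|\varepsilon_j^{-1/3}<\infty$. In each interval $[j,j+1]$ let $h_0$ be a tent of height $\pm\varepsilon_j$ and integral $m_j$, or zero if $m_j=0$. Then $h_0\in L^{2/3}\cap C_0$, and $h_1-h_0$ has a primitive in $L^2$. This proves the claim.

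The infimum over $Y$ is finite for every $g\in Y\cap L^2$, as the choice $h=\eta*g$ shows. For $n\geq3$, however, the Sobolev inequality gives $\|h\|_{H^{-1}}<\infty$ for all $h\in Y$. So the infimum over $Y$ is $+\infty$ for those $g\in L^2$ with $\|g\|_{H^{-1}}=\infty$. This is why we take $h\in L^2$ in a statement about all $g\in L^2$.
\end{remark}

\begin{thebibliography}{30}

\bibitem{BDS}
{\sc E.~Bouin, J.~Dolbeault and C.~Schmeiser}, \textit{A variational proof of Nash's inequality}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. {\bf 31} (2020), pp.~211--223.

\bibitem{BZ}
{\sc J.~E.~Brothers and W.~P.~Ziemer}, \textit{Minimal rearrangements of Sobolev functions}, J. Reine Angew. Math. {\bf 384} (1988), pp.~153--179.

\bibitem{CLi}
{\sc E.~A.~Carlen and E.~H.~Lieb}, \textit{A dual form of the sharp Nash inequality and its weighted generalization}, arXiv:1703.09325.

\bibitem{CL}
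{\sc E.~A.~Carlen and M.~Loss}, \textit{Sharp constant in Nash's inequality}, Internat. Math. Res. Notices {\bf 1993}, pp.~213--215.

\bibitem{CW}
{\sc M.-F.~Chen and F.-Y.~Wang}, \textit{Estimation of spectral gap for elliptic operators}, Trans. Amer. Math. Soc. {\bf 349} (1997), pp.~1239--1267.

\bibitem{FF}
{\sc H.~Federer and W.~H.~Fleming}, \textit{Normal and integral currents}, Ann. of Math. (2) {\bf 72} (1960), pp.~458--520.

\bibitem{FV}
{\sc A.~Ferone and R.~Volpicelli}, \textit{Minimal rearrangements of Sobolev functions: a new proof}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 20} (2003), pp.~333--339.

\bibitem{GS}
{\sc G.~Germain and Y.~Swan}, \textit{A note on one-dimensional Poincar\'e inequalities by Stein-type integration}, arXiv:2112.02638.

\bibitem{LL}
{\sc E.~H.~Lieb and M.~Loss}, \textit{Analysis}, second edition, Graduate Studies in Mathematics 14, Amer. Math. Soc., Providence, 2001.

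\bibitem{Ma}
{\sc V.~G.~Maz'ya}, \textit{Classes of domains and imbedding theorems for function spaces}, Soviet Math. Dokl. {\bf 1} (1960), pp.~882--885.

\bibitem{Na}
{\sc J.~Nash}, \textit{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. {\bf 80} (1958), pp.~931--954.

\bibitem{R}
{\sc R.~T.~Rockafellar}, \textit{Extension of Fenchel's duality theorem for convex functions}, Duke Math. J. {\bf 33} (1966), pp.~81--89.

\bibitem{Sa}
{\sc A.~Saumard}, \textit{Weighted Poincar\'e inequalities, concentration inequalities and tail bounds related to the Stein kernels in dimension one}, arXiv:1804.03926.

\bibitem{SW}
{\sc A.~Saumard and J.~A.~Wellner}, \textit{On the isoperimetric constant, covariance inequalities and $L_p$-Poincar\'e inequalities in dimension one}, arXiv:1711.00668.

\bibitem{Ta}
{\sc G.~Talenti}, \textit{Best constant in Sobolev inequality}, Ann. Mat. Pura Appl. {\bf 110} (1976), pp.~353--372.

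\end{thebibliography}
\end{document}
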